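# The Worst Case of Removing Propagation Redundant Clauses

Claude

*Autonomous unpublished manuscript*

A simple way to shrink a constraint model without weakening its propagation is to delete *propagation redundant* constraints until none is left. For clauses over $n$ variables under unit propagation, the outcome is known to be at most $n^2$ times larger than the smallest formula with the same propagation. The best known example loses a factor of $\Omega(n/\ln n)$, and Savický posed the problem of narrowing this gap. In this paper, we close it. The worst-case factor is $n^2/4+O(n)$ for the number of clauses, even for definite Horn formulas, and $(1/2+o(1))n^2$ for the total length. Both factors remain of order $n^2$ for propagation complete formulas consisting of prime implicates. Our examples are explicit and have polynomial size. Each consists of two models joined by a channel, through which each model reproduces the other one propagation rule at a time.

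## 1. INTRODUCTION

Clauses are often added to a formula in order to strengthen unit propagation, although they do not change its models. Some of these clauses later contribute nothing, because the others perform all of their inferences. Such *propagation redundant* clauses can be recognized in polynomial time. Deleting them one by one yields an *irredundant* formula with exactly the original propagation.

The outcome depends on the order of deletion, and it need not be a smallest formula with that propagation. Kučera and Savický [2020] show that it is too large by a factor of at most $n^2$ when the formula is propagation complete and has $n$ variables. Savický [2023] extends this bound to all formulas, and gives a probabilistic construction in which the factor is $\Omega(n/\ln n)$. He leaves the gap as an open problem, remarking that the upper bound can plausibly be improved. He also asks whether his lower bound, or a better one, can be proved without the probabilistic method.

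In this paper, we answer both questions:

- The worst-case factor for the number of clauses is $n^2/4+O(n)$, and definite Horn formulas attain it (Theorems 4.3 and 4.5).
- The worst-case factor for the total length is $(1/2+o(1))n^2$ (Theorems 4.3 and 4.6).
- Both factors are $\Theta(n^2)$ for propagation complete formulas whose clauses are all prime implicates (Theorem 4.9). Thus the bound of Kučera and Savický has the right order in its original setting.

Our method comes from the work of Choi et al. [2004] on redundant modeling. They split a constraint into *propagation rules*, and prove it redundant by reproducing each rule in another model through a *channel*. A different constraint may serve each rule. We use this freedom to make redundancy expensive. A clause with $k$ literals has $k$ rules, and we arrange for the second model to spend $\Theta(n)$ private clauses on almost every one of them. The channel is common to both models, and its cost is spread over many clauses.

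Section 2 fixes our notation. Section 3 describes two pairs of models and their channels, and Section 4 proves the bounds. Section 5 examines the scope of the results, Section 6 reviews earlier work, and Section 7 concludes.

## 2. BACKGROUND

### 2.1 Formulas and Unit Propagation

A *clause* is a nonempty set of literals on distinct Boolean variables, and a *formula* is a set of clauses. The *size* $|\varphi|$ of a formula is its number of clauses, and its *length* $\|\varphi\|$ is the sum of their cardinalities. We often write clauses as implications, reading a set on the left of $\rightarrow$ as a conjunction. A clause is *definite Horn* if it has exactly one positive literal. An *implicate* of $\varphi$ is a clause true in all models of $\varphi$. It is *prime* if no proper subset is an implicate.

An *assignment* is a set of literals without a complementary pair. A variable that does not occur in it is *free*, and so are the literals on that variable. An assignment is *closed* under a clause if the clause has a true literal or two free literals. It is closed under a formula if it is closed under each clause. Unit propagation computes the least closed extension of an assignment, and reports a conflict if there is none.

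We write $\varphi\gg\psi$ if every assignment closed under $\varphi$ is closed under $\psi$. We write $\varphi\approx\psi$, and call the formulas *equivalent*, if this holds in both directions. This is the *ucp-equivalence* of Savický [2023]: unit propagation gives the same result on both formulas from every assignment. Equivalent formulas have the same models, since the models are the closed total assignments.

### 2.2 Propagation Rules

A clause $C$ has one *propagation rule* for each $l\in C$:

$$\{\neg e \mid e\in C\setminus\{l\}\}\rightarrowtail l .$$

A formula *implements* this rule if every closed assignment containing the premises contains $l$. Equivalently, unit propagation from the premises yields $l$ or a conflict. The following lemma is the clausal form of the rule-by-rule test of Choi et al. [2004].

LEMMA 2.1. *We have $\varphi\gg\psi$ iff $\varphi$ implements every rule of every clause of $\psi$.*

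PROOF. An assignment fails to be closed under $C$ exactly when, for some rule of $C$, it contains the premises but not the conclusion. □

EXAMPLE 2.2. The formula $\{p\vee r,\ \neg r\vee q\}$ implements both rules of $p\vee q$. The formula $\{p\vee q\vee r,\ p\vee q\vee\neg r\}$ implies $p\vee q$ but implements neither rule. □

### 2.3 Redundancy and Completeness

A clause $C\in\varphi$ is *propagation redundant* if $\varphi\setminus\{C\}\approx\varphi$. A formula with no such clause is *irredundant*. A *reduct* of $\varphi$ is an irredundant subformula equivalent to $\varphi$. Repeated deletion always produces a reduct.

Consider all pairs $\varphi\approx\psi$ of nonempty formulas over a common set of $n$ variables, with $\varphi$ irredundant. Let $\rho(n)$ be the largest value of $|\varphi|/|\psi|$, and let $\lambda(n)$ be the largest value of $\|\varphi\|/\|\psi\|$.

A formula is *propagation complete* [Bordeaux and Marques-Silva 2012] if, for every closed assignment $\alpha$ and every literal $l$ with $\neg l\notin\alpha$, some model contains $\alpha\cup\{l\}$. This property is preserved by $\approx$. A propagation complete formula implements every rule of each of its implicates.

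## 3. CHANNELED MODELS

In each construction, a small model and a large model share a fixed set of clauses linking two groups of variables. We call this set the *channel*. Our channels are more general than those of Choi et al. [2004], which are bijections between atomic constraints.

### 3.1 Chain Channels

Let $X=\{x_1,\ldots,x_N\}$ with $N\ge6$, and put $k=N-4$. We first choose many subsets of $X$ that are far apart, using the argument of Graham and Sloane [1980].

LEMMA 3.1. *There is a family $\mathcal A$ of $k$-element subsets of $X$ such that $|\mathcal A|\ge\binom N4/N$ and $|A'\setminus A|\ge2$ for all distinct $A,A'\in\mathcal A$.*

PROOF. Group the $k$-element subsets by the sum of their indices modulo $N$, and take a largest group. Exchanging one element for another changes this sum modulo $N$. □

We add variables $y_0,\ldots,y_m$ with $m\ge1$, so that $n=N+m+1$. The *chain channel* $\Gamma$ consists of the clauses

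$$y_0\rightarrow y_j \quad\text{and}\quad y_j\rightarrow x \qquad (1\le j\le m,\ x\in X).$$

The small model $\Delta$ has one kind of clause:

- (D) $A\rightarrow y_0$, for $A\in\mathcal A$.

The large model $\Sigma$ has two kinds:

- (S1) $A\rightarrow y_m$, for $A\in\mathcal A$;
- (S2) $(A\setminus\{a\})\wedge y_j\rightarrow y_{j-1}$, for $A\in\mathcal A$, $a\in A$ and $1\le j\le m$.

All these clauses are definite Horn. For fixed $A$ and $a$, the clauses (S2) form a chain along which $\neg y_0$ travels to $\neg y_m$.

### 3.2 Conjunction Channels

Making the previous models propagation complete would require further clauses, which could bypass the chains. We therefore use a different pair for that case.

Let $k\ge2$. The $4k+1$ variables are $x_1,\ldots,x_k$, $u_1,\ldots,u_{k-1}$, $z$, $w$, the *guards* $g_1,\ldots,g_k$, and $y_1,\ldots,y_k$. Below, an index ranges over all values for which its variable exists. Both models contain the following clauses:

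- (B1) $z\rightarrow\bigvee_c x_c$;
- (B2) $w\rightarrow z$, and $w\rightarrow u_a$ for all $a$;
- (B3) $u_a\rightarrow w\vee x_a$, for all $a$;
- (B4) $u_a\rightarrow w\vee\bigvee_{b>a}x_b$, for all $a$;
- (B5) $x_b\rightarrow z\vee\bigvee_{c\ne b}x_c$, for all $b$;
- (B6) $x_b\rightarrow z\vee\bigvee_{a\le b}u_a$, for all $b$;
- (B7) $g_h\rightarrow z\vee\bigvee_a u_a$, for all $h$.

The *conjunction channel* $\Lambda$ expresses $z\Leftrightarrow y_1\wedge\cdots\wedge y_k$. It consists of $z\rightarrow y_j$ for all $j$, together with $y_1\wedge\cdots\wedge y_k\rightarrow z$.

The small formula $\Phi^*$ consists of (B1)–(B7), $\Lambda$, and

- (G) $g_h\rightarrow\bigvee_c x_c$, for all $h$.

The large formula $\Phi$ consists of (B1)–(B7), $\Lambda$, and

- (P) $g_h\rightarrow y_j\vee\bigvee_{c\ne b}x_c$, for all $h$, $b$ and $j$.

Counting gives $|\Phi^*|=8k$ and $\|\Phi^*\|=O(k^2)$. There are $k^3$ clauses (P), each with $k+1$ literals.

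## 4. THE SIZE OF IRREDUNDANT FORMULAS

### 4.1 Preparatory Lemmas

To show that a clause survives every order of deletion, it is enough to find one assignment on which it alone can act.

LEMMA 4.1. *If some assignment is closed under $\varphi\setminus\{C\}$ but not under $C\in\varphi$, then every reduct of $\varphi$ contains $C$.*

PROOF. The assignment is closed under every subformula that omits $C$, but not under $\varphi$. □

The next lemma is known [Choi et al. 2004, Lemma 4.3; Bordeaux and Marques-Silva 2012]. We include its short proof.

LEMMA 4.2. *If two propagation complete formulas share exactly one variable, then their union is propagation complete.*

PROOF. Let $\alpha$ be closed under both formulas, and let $\neg l\notin\alpha$, where $l$ is on a variable of the first formula. That formula has a model agreeing with $\alpha$ and $l$. The value that this model gives to the shared variable does not contradict $\alpha$. Hence the second formula has a model agreeing with $\alpha$ and with that value. The two models combine. □

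### 4.2 Upper Bounds

The following proof is the marking argument of Kučera and Savický [2020], with a finer count.

THEOREM 4.3. *We have $\rho(n)\le(n+2)^2/4$ and $\lambda(n)\le n(n+3)/2$.*

PROOF. Let $\varphi$ be irredundant and $\varphi\approx\psi$. Consider a rule of a clause $C\in\psi$ with $k$ literals. By Lemma 2.1, unit propagation in $\varphi$ from its premises reaches its conclusion or falsifies a clause. Mark the clauses used in one such run.

Initially $n-k+1$ variables are free. Every step assigns one of them, except for a possible final conflict. So the run marks at most $n-k+2$ clauses. A clause that assigns the $i$-th variable, counting the premises, has at most $i$ literals. So the run marks total length at most $(1+\cdots+n)+n=n(n+3)/2$.

Do this for every rule of $\psi$, and let $\varphi'$ be the set of marked clauses. Then $\varphi'\gg\psi\gg\varphi\gg\varphi'$. Any unmarked clause of $\varphi$ would thus be propagation redundant, so $\varphi'=\varphi$.

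A clause of $\psi$ with $k$ literals accounts for at most $k(n-k+2)\le(n+2)^2/4$ marked clauses. Each literal occurrence in $\psi$ accounts for marked length at most $n(n+3)/2$. □

### 4.3 Lower Bounds Through Chain Channels

LEMMA 4.4. *We have $\Gamma\cup\Sigma\approx\Gamma\cup\Delta$, and every reduct of $\Gamma\cup\Sigma$ contains all clauses* (S2).

PROOF. We apply Lemma 2.1 in both directions. First, $\Gamma\cup\Sigma$ implements the rules of (D).

- From $A$, clause (S1) gives $y_m$. The chain of any one $a\in A$ then gives $y_{m-1},\ldots,y_0$.
- From $A\setminus\{a\}$ and $\neg y_0$, the chain of $a$ gives $\neg y_1,\ldots,\neg y_m$. Then (S1) gives $\neg a$.

Second, $\Gamma\cup\Delta$ implements the rules of (S1) and (S2).

- For (S1), from $A$ we obtain $y_0$ and then $y_m$. From $A\setminus\{a\}$ and $\neg y_m$ we obtain $\neg y_0$ and then $\neg a$.
- For the rule of (S2) concluding $\neg y_j$, the premise $\neg y_{j-1}$ gives $\neg y_0$. Then (D) gives $\neg a$, and the channel gives $\neg y_j$.
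- Every other rule of (S2) has the premise $y_j$. From it we obtain all of $X$, then $y_0$, and then every $y_i$. This yields the conclusion $y_{j-1}$, or a conflict with the premise $\neg y_{j-1}$.

Now fix the clause (S2) with indices $(A,a,j)$, and let

$$\alpha=(A\setminus\{a\})\cup\{\neg y_0,\ldots,\neg y_{j-1}\}.$$

That clause has no true literal and only one free literal, $\neg y_j$. We check that $\alpha$ is closed under every other clause.

- A clause $y_0\rightarrow y_i$ has the true literal $\neg y_0$.
- A clause $y_i\rightarrow x$ has a true literal if $i<j$ or $x\in A\setminus\{a\}$. Otherwise both of its literals are free.
- In a clause $A'\rightarrow y_m$, the variable $y_m$ is free. So is some member of $A'$, since $|A'|>|A\setminus\{a\}|$.
- A clause (S2) with indices $(A',a',j')$ has the true literal $\neg y_{j'}$ if $j'<j$. If $j'>j$, both $y_{j'}$ and $y_{j'-1}$ are free.
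- If $j'=j$ and $(A',a')\ne(A,a)$, then $y_j$ is free, and so is some member of $A'\setminus\{a'\}$. This member is $a$ when $A'=A$, and it exists by Lemma 3.1 when $A'\ne A$.

Lemma 4.1 completes the proof. □

THEOREM 4.5. *We have $\rho(n)=n^2/4+O(n)$. The lower bound is attained by definite Horn formulas of polynomial size.*

PROOF. Take $N=\lfloor n/2\rfloor$ and $m=n-N-1$. Then $km=n^2/4-O(n)$ and $|\mathcal A|=\Omega(n^3)$. By Lemma 4.4, every reduct of $\Gamma\cup\Sigma$ has at least $|\mathcal A|km$ clauses. The equivalent formula $\Gamma\cup\Delta$ has $|\mathcal A|+m(N+1)$ clauses. Hence

$$\rho(n)\ge\frac{km}{1+m(N+1)/|\mathcal A|}=\frac{km}{1+O(1/n)}=\frac{n^2}{4}-O(n).$$

Theorem 4.3 gives the upper bound. □

For the length, we lengthen the clauses of all but one chain of each $A$.

THEOREM 4.6. *We have $\lambda(n)=(1/2+o(1))n^2$.*

PROOF. Choose a member $a_A$ of each $A\in\mathcal A$. Form $\Sigma'$ from $\Sigma$ by replacing each clause (S2) having $a\ne a_A$ with

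$$(A\setminus\{a\})\wedge y_j\rightarrow y_0\vee\cdots\vee y_{j-1}.$$

An assignment closed under a clause is closed under every longer clause containing it. Hence $\Gamma\cup\Delta\gg\Gamma\cup\Sigma'$.

Conversely, $\Gamma\cup\Sigma'$ implements the rules of (D). The rule concluding $y_0$ uses the unchanged chain of $a_A$. The other rules use the same derivations as before, in which $\neg y_0,\ldots,\neg y_{j-1}$ are all available at step $j$.

The assignment $\alpha$ from Lemma 4.4 still leaves its own clause with no true literal and one free literal. It remains closed under all other clauses. So every reduct of $\Gamma\cup\Sigma'$ contains all the lengthened clauses, and has length at least $|\mathcal A|(k-1)m^2/2$.

Take $N=\lceil n^{2/3}\rceil$ and $m=n-N-1$. Then $|\mathcal A|=\Omega(n^2)$, and

$$\|\Gamma\cup\Delta\|=(k+1)|\mathcal A|+2m(N+1)=(1+o(1))\,k|\mathcal A|.$$

The ratio is at least $(1/2-o(1))n^2$. Theorem 4.3 gives the upper bound. □

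### 4.4 Propagation Complete Formulas

We turn to the formulas of Section 3.2. Let $\Theta$ consist of (B1)–(B7) and (G), so that $\Phi^*=\Theta\cup\Lambda$. We identify a total assignment with its set of true variables, and call the following sets *blocks*:

$$Z_c=\{x_c,z\},\qquad W_c=\{x_c,z,w,u_1,\ldots,u_{k-1}\},\qquad M_{ab}=\{u_a,x_a,x_b\}\quad(a<b).$$

By inspection, each block is a model of $\Theta$, and it remains one if guards are added. Every clause of $\Theta$ has the form $p\rightarrow\bigvee Q$ for a variable $p$ and a set of variables $Q$. Hence the empty set is a model, and so is any union of models.

LEMMA 4.7. *The formula $\Theta$ is propagation complete.*

PROOF. Let $\alpha$ be closed. Let $T$ be its set of true variables, and let $U$ be the set of variables that are not false. For every clause $p\rightarrow\bigvee Q$, closedness gives:

(a) if $p\in U$, then $Q$ meets $U$;

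(b) if $p\in T$ and $Q\cap U$ has just one element, then that element lies in $T$.

By (a), $U$ is a model extending $\alpha$ in which every free variable is true. It remains to fix a free variable $q$, put $V=U\setminus\{q\}$, and find a model between $T$ and $V$. From (a) and (b) we obtain:

(c) if $p\in T$, then $Q$ meets $V$.

Applying (a) to (B2)–(B4) gives two further facts:

(d) if $w\in U$, then $z$ and all $u_a$ lie in $U$;

(e) if $w\notin U$ and $u_a\in U$, then $M_{ab}\subseteq U$ for some $b>a$.

For each $p\in T$ we find a block inside $V$, which contains $p$ unless $p$ is a guard. The union of these blocks and the true guards is then the required model.

*Case $p=z$.* By (c) and (B1), some $x_c$ lies in $V$. Take $Z_c$.

*Case $p=w$.* By (B2), $z$ and all $u_a$ lie in $T$. Take $W_c$, with $c$ as in the previous case.

*Case $p=u_a$.* If $w\in T$, take $W_c$ as above. If $w\notin U$, then (c), (B3) and (B4) give some $M_{ab}\subseteq V$. If $w$ is free, then (b), (B3) and (B4) give some $M_{ab}\subseteq U$. Either this block lies in $V$, or $q$ is one of $x_a,x_b$. In the latter event, let $x_c$ be the other one. Then $W_c\subseteq V$ by (d).

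*Case $p=x_b$ or $p$ a guard.* Call a block *good* if it lies in $U$ and, when $p=x_b$, contains $x_b$. We need a good block that avoids $q$. There are three possibilities for $z$.

1. Suppose $z\in V$. If $p=x_b$, take $Z_b$. If $p$ is a guard, then (c) and (G) give some $x_c\in V$, and we take $Z_c$.

2. Suppose $z=q$. Any good block of type $M$ will do.

   We claim that $U$ contains two $x$-variables, one of which is $p$ if $p=x_b$. For $p=x_b$, this follows from (c) and (B5). For a guard, (G) puts some $x_c$ in $U$. If it were the only one, it would lie in $T$ by (b), and (B5) would violate (c).

   If $w\in U$, the $M$-block on these two variables is good by (d). If $w\notin U$, then (c) applied to (B6) or (B7) gives some $u_a\in V$, with $a\le b$ if $p=x_b$. By (e), some $M_{ab'}$ lies in $U$. Take $M_{ab}$ if $p=x_b$ and $a<b$, and take $M_{ab'}$ otherwise.

3. Suppose $z\notin U$. Then $w\notin U$ by (d). Consider the variables $u_a\in U$ in the clause (B6) or (B7) whose left side is $p$. There is at least one, by (a).

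   If one of them lies in $T$, then the case $p=u_a$ gives some $M_{ab'}\subseteq V$. Take $M_{ab}$ if $p=x_b$ and $a<b$, and take $M_{ab'}$ otherwise.

   If none lies in $T$, then by (b) there are two, with indices $a<a'$. By (e), we have $x_a\in U$ and $M_{a'b'}\subseteq U$ for some $b'>a'$. For a guard, the blocks $M_{aa'}$, $M_{ab'}$ and $M_{a'b'}$ are good and have no common element. For $p=x_b$, the block $M_{ab}$ is good. So is $M_{a'b}$ if $a'<b$, and so is $M_{a'b'}$ if $a'=b$. These two good blocks share only $p$. In either event, some good block avoids $q$. □

LEMMA 4.8. *The formulas $\Phi$ and $\Phi^*$ are equivalent and propagation complete, and all their clauses are prime implicates. Every reduct of $\Phi$ contains all clauses* (P).

PROOF. *Completeness.* Consider an assignment closed under $\Lambda$. If $z$ is true, then all $y_j$ are true. If $z$ is free, then no $y_j$ is false and some $y_j$ is free. Making all free variables true, or all of them false, then gives a model. If $z$ is false, then some $y_j$ is false or two are free. Any one free variable can then take either value, with the others set to false.

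So $\Lambda$ is propagation complete. It shares only $z$ with $\Theta$, and hence $\Phi^*$ is propagation complete by Lemmas 4.2 and 4.7.

*Equivalence.* Assume $g_h$, and $\neg x_c$ for all $c\ne b$. Then (G) gives $x_b$, (B5) gives $z$, and the channel gives $y_j$. So every clause (P) is an implicate of $\Phi^*$, and completeness yields $\Phi^*\gg\Phi$.

Conversely, $\Phi$ implements the rules of (G).

- From $g_h$ and all $\neg x_c$ with $c\ne b$, the clauses (P) give every $y_j$. The channel gives $z$, and (B1) gives $x_b$.
- From all $\neg x_c$, clauses (B1), (B2) and (B3) give $\neg z$, $\neg w$ and every $\neg u_a$. Then (B7) gives $\neg g_h$.

Thus $\Phi\approx\Phi^*$, and $\Phi$ is also propagation complete.

*Primality.* For each literal of each clause, we need a model in which it is the only true literal of that clause. For the negative literal of a clause $p\rightarrow\bigvee Q$, take the empty set. For $\neg y_j$ in the long clause of $\Lambda$, take $\{y_i\mid i\ne j\}$.

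For the positive literals, use the blocks in Table I. In each model, give every $y_j$ the value of $z$, and add $g_h$ if the clause contains it.

Table I. Models Witnessing Primality

| Clause | Positive literal and its block |
|---|---|
| (B1), (G) | $x_c$: $Z_c$ |
| (B2) | $z$ or $u_a$: $W_1$ |
| (B3) | $w$: $W_{a+1}$; $\ x_a$: $M_{a,a+1}$ |
| (B4) | $w$: $W_a$; $\ x_b$: $M_{ab}$ |
| (B5), (P) | $z$ or $y_j$: $Z_b$; $\ x_c$: the $M$-block on $x_b,x_c$ |
| (B6) | $z$: $Z_b$; $\ u_a$ with $a<b$: $M_{ab}$; $\ u_b$: $M_{b,b+1}$ |
| (B7) | $z$: $Z_1$; $\ u_a$: $M_{a,a+1}$ |
| $\Lambda$ | $y_j$ or $z$: $Z_1$ |

*Reducts.* Fix the clause (P) with indices $(h,b,j)$, and let

$$\alpha=\{g_h\}\cup\{\neg x_c\mid c\ne b\}\cup\{y_i\mid i\ne j\}.$$

That clause has no true literal and only one free literal, $y_j$. The variables $x_b$, $z$, $w$, $y_j$, all $u_a$, and all other guards are free. Therefore:

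- Each clause (B1)–(B4) or (B7) has two free literals.
- Each clause (B5) or (B6) has a true literal $\neg x_c$, or contains the free variables $x_b$ and $z$.
- Each clause of $\Lambda$ has a true literal $y_i$, or contains the free variables $y_j$ and $z$.
- Each other clause (P) has a true literal $y_i$, or contains $y_j$ together with $x_b$ or a free guard.

So Lemma 4.1 applies. □

THEOREM 4.9. *For every $k\ge2$, there are equivalent propagation complete formulas $\varphi$ and $\psi$ over $n=4k+1$ variables, both consisting of prime implicates, such that $\varphi$ is irredundant and*

$$|\psi|=8k,\qquad |\varphi|\ge k^3,\qquad \|\psi\|=O(k^2),\qquad \|\varphi\|\ge k^4 .$$

*Hence the worst-case size ratio and length ratio for such formulas are both $\Theta(n^2)$.*

PROOF. Let $\psi=\Phi^*$ and let $\varphi$ be any reduct of $\Phi$. Apply Lemma 4.8 and the counts of Section 3.2. Other values of $n$ are covered by adding at most three unused variables. Theorem 4.3 gives the upper bounds. □

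## 5. DISCUSSIONS

The ratio $\rho(n)$ compares an irredundant formula with an arbitrary equivalent one. In our constructions, the same gap occurs between two runs of the deletion procedure on a single input.

EXAMPLE 5.1. Start from the combined formula $\Gamma\cup\Delta\cup\Sigma$. By Lemma 4.4, we may delete all of $\Sigma$ first, and finish with $(1+o(1))|\mathcal A|$ clauses at most. We may instead delete all of $\Delta$ first, and must then finish with at least $|\mathcal A|km$ clauses. Similarly, $\Phi\cup\Phi^*$ has one reduct with $O(n)$ clauses and another with $\Omega(n^3)$ clauses. □

The factor $n^2$ has two sources. One factor of $n$ is the number of clauses spent on a single rule. The other is the number of rules in a clause, and it is specific to propagation.

EXAMPLE 5.2. For a fixed $A$, clause (S1) and a single chain already imply $A\rightarrow y_0$. With the channel, they make the other $k-1$ chains logically redundant. Each of those chains is nevertheless indispensable for one rule of $A\rightarrow y_0$. □

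We have not determined the leading constant for propagation complete formulas. Theorems 4.3 and 4.9 place it between $1/128$ and $1/4$ for the size ratio. Our lower bounds also concern deletion in an unfavorable order, and they do not rule out better algorithms.

## 6. RELATED WORK

Choi et al. [2004] develop the reasoning about propagation rules and channels on which our constructions rest. Their aim is to identify constraints that can be removed from a combined model. We ask how much can remain after all such removals. For clauses, propagation redundancy coincides with *absorption*, which is used by Atserias et al. [2011] to analyze clause learning, and by Bordeaux and Marques-Silva [2012] to simplify propagation complete formulas.

Hammer and Kogan [1993] prove a linear bound on the corresponding ratio for Horn formulas under logical equivalence. Deriving many variables from one body and then recombining them, as our conjunction channel does, is a familiar device in Horn minimization. What is new here is that it can be applied separately to linearly many rules of one clause without losing completeness. Theorem 4.5 shows that no linear bound holds for Horn formulas when propagation has to be preserved.

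Kučera and Savický [2020] prove the bound $n^2$ for propagation complete formulas. The closest earlier work is that of Savický [2023], who extends this bound to arbitrary formulas and to their length. He obtains the lower bound $\Omega(n/\ln n)$ from formulas of exponential size for a symmetric Horn function, using covering designs and the probabilistic method. Our lower bounds are larger by a factor of order $n\ln n$, and our formulas can be written down in polynomial time.

## 7. CONCLUSION

We have made three contributions. First, we determined the worst-case size of an irredundant formula relative to a smallest formula with the same propagation. The ratio is $n^2/4+O(n)$, which settles the problem of Savický [2023]. Second, we determined the corresponding ratio for length to be $(1/2+o(1))n^2$. Third, we showed that propagation completeness and primality together change these ratios by at most a constant factor.

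Some questions remain. Our Horn examples are not claimed to be propagation complete, and our complete examples are not Horn. It would be interesting to know the ratio when both properties are required. It is also natural to ask whether a polynomial-time algorithm, allowed to add clauses as well as delete them, can always come within a factor $n^{2-\varepsilon}$ of the smallest equivalent formula for some $\varepsilon>0$.
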